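\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[linesnumbered,ruled,vlined,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Anc}{\operatorname{Anc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}

\title{Testing Hereditary Properties in Minor-Free Graphs\\ under the Random-Neighbor Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every hereditary graph property is testable on every proper minor-closed class, with no degree bound, using a number of random-neighbor queries that does not depend on the number $n$ of vertices. For a property defined by finitely many forbidden induced subgraphs, the number of queries is $2^{\poly(1/\eps)}$, and it is $\poly(1/\eps)$ if the class excludes some $K_{2,k}$ as a minor. The last bound contains the theorem of Peng and Yu, which treats one forbidden graph on outerplanar inputs.

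The exponential dependence cannot be avoided, and minors cannot be replaced by topological minors. For one fixed graph $H$, testing induced-$H$-freeness needs $2^{\Omega(1/(\eps\log^3(1/\eps)))}$ queries on planar graphs, and $\Omega(\sqrt n)$ queries on graphs with no subdivision of $K_5$. Both bounds hold for two-sided testers with adjacency-list access.
\end{abstract}

\section{Introduction}

A \emph{property tester} inspects a small part of a graph and must tell whether the graph has a given property or needs many edge changes to acquire it~\cite{GGR98}. In each access model, a basic goal is to test all \emph{hereditary} properties, those closed under deleting vertices. Alon and Shapira~\cite{AS08} reached this goal for dense graphs. For bounded-degree graphs~\cite{GR02} that exclude a fixed minor, it was reached by Czumaj, Shapira, and Sohler~\cite{CSS09}, and Newman and Sohler~\cite{NS13} then showed that all properties are testable there.

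Without a degree bound, the general constant-query results concern \emph{monotone} properties, which are also closed under deleting edges. They hold in the \emph{random-neighbor model}, whose only query returns a uniform neighbor of a given vertex. Czumaj, Monemizadeh, Onak, and Sohler~\cite{CMOS11} tested bipartiteness of planar graphs. Czumaj and Sohler~\cite{CS19} handled finitely many forbidden subgraphs on minor-free graphs, and Esperet and Norin~\cite{EN22} handled every monotone property on these graphs. For a fixed forbidden subgraph, testability extends to all classes of bounded expansion~\cite{AGLLR25,HKMPV25}.

Forbidden \emph{induced} subgraphs are harder, because a tester cannot see whether two vertices of large degree are adjacent. Babu, Khoury, and Newman~\cite{BKN16} tested every property of outerplanar graphs with $\poly(\log n)$ adjacency-list queries. Recently, Peng and Yu~\cite{PY26} tested induced-$H$-freeness of outerplanar graphs with $\eps^{-O_H(1)}$ random-neighbor queries. They cut the input into components with at most one vertex of large degree. As they point out, this is impossible already for $K_{2,N}$, and they leave the planar case open. We settle that case, for all hereditary properties and all excluded minors.

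\subsection{Our Contributions}

As in~\cite{PY26}, an $n$-vertex graph is \emph{$\eps$-far} from a property if more than $\eps n$ edge additions and deletions are needed to obtain the property.

\begin{theorem}[Hereditary properties]\label{thm:main}
Let $\mathcal C$ be a proper minor-closed class and let $\cP$ be a hereditary property. Then $\cP$ is two-sided testable on $\mathcal C$ in the random-neighbor model, with a query complexity that depends only on $\mathcal C$, $\cP$, and $\eps$.
\end{theorem}

The property $\cP\cap\mathcal C$ is also hereditary. Hence the theorem remains true if the edited graph must stay in $\mathcal C$, a variant that is not covered in~\cite{PY26}. For finitely many forbidden graphs we have explicit bounds.

\begin{theorem}[Finitely many forbidden graphs]\label{thm:finite}
Let $\mathcal F$ be a finite family of graphs. Induced-$\mathcal F$-freeness is two-sided testable in the random-neighbor model with
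\begin{enumerate}
\item[\textup{(a)}] $2^{O_{\mathcal F,t}(\eps^{-3t})}$ queries on $K_t$-minor-free graphs;
\item[\textup{(b)}] $\eps^{-O_{\mathcal F,k}(1)}$ queries on $K_{2,k}$-minor-free graphs.
\end{enumerate}
\end{theorem}

Outerplanar graphs have no $K_{2,3}$ minor, so part~(b) contains the main theorem of~\cite{PY26}. In the adjacency-list model, the testers of Theorems~\ref{thm:main} and~\ref{thm:finite} have one-sided error. In the random-neighbor model this is impossible, even for induced-$P_3$-freeness~\cite{PY26}.

One would hope for a polynomial bound in part~(a) as well. This fails on planar graphs, with a single forbidden graph.

\begin{theorem}[Planar lower bound]\label{thm:planar}
There is a connected planar graph $H$ such that, for all sufficiently small $\eps$, every two-sided tester for induced-$H$-freeness on planar graphs makes $2^{\Omega(1/(\eps\log^3(1/\eps)))}$ queries on arbitrarily large inputs, even in the adjacency-list model.
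\end{theorem}

Thus $2^{\poly(1/\eps)}$ is the right form of the bound for every proper minor-closed class containing the planar graphs. We do not determine the degree of the polynomial, or whether bounded treewidth suffices for a polynomial query bound. Our last result shows that induced copies behave differently from non-induced copies on classes of bounded expansion.

\begin{theorem}[Excluded topological minors]\label{thm:top}
For the same $H$ and some constant $\eps>0$, every two-sided tester for induced-$H$-freeness on graphs with no subdivision of $K_5$ makes $\Omega(\sqrt n)$ adjacency-list queries for infinitely many $n$.
\end{theorem}

\subsection{Proof overview and main ideas}

\paragraph*{Hidden pairs.}
Call a pair of vertices hidden if both have large degree. A sparse graph has few edges on hidden pairs, so they are cheap to edit. They still matter: one such edge destroys every induced $C_4$ in $K_{2,N}$. Our tester treats them as unknowns. It explores the graph by branching random walks, and it accepts if the unknowns in its sample can be set so as to give a minor-free graph with the property. We must turn such a completion of the sample into a repair of the whole input.

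\paragraph*{The decomposition.}
Like Esperet and Norin~\cite{EN22}, we first reduce to bounded treedepth. We then use ball growing to build a tree in which a short random walk goes from a node to any given child, with probability at least proportional to the weight of that child's subtree. For $K_{2,k}$-minor-free graphs we build such a tree of depth two. The tree is used only in the analysis.

\paragraph*{The repair.}
The sample contains all heavy children of a node, so their hidden pairs can be copied from the completion. The sampled light children fall into sunflowers, whose common neighborhoods are small because the completion is minor-free. Most unsampled children can imitate one of these sunflowers, and the rest are discarded. Every small induced subgraph of the resulting graph already occurs in the completion. Well-quasi-ordering, used as in~\cite{EN22}, then gives all hereditary properties.

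\paragraph*{The lower bounds.}
Hidden pairs can serve as Boolean variables, and one forbidden graph can impose linear equations on them. For Theorem~\ref{thm:planar} the equations describe Shamir's secret sharing~\cite{Sha79}, iterated $L$ times. This has a planar layout, fewer than $2^L$ shares reveal nothing, and changing the secret is expensive. For Theorem~\ref{thm:top} we use sparse linear systems in the manner of Bogdanov, Obata, and Trevisan~\cite{BOT02}.

\paragraph*{Organization.}
Section~\ref{sec:pre} collects definitions and known results. Section~\ref{sec:dec} gives the two decompositions, and Section~\ref{sec:test} analyzes the tester. Section~\ref{sec:rn} passes to the random-neighbor model and proves Theorems~\ref{thm:main} and~\ref{thm:finite}. Section~\ref{sec:low} proves the lower bounds and can be read independently.

\section{Preliminaries and access models}\label{sec:pre}

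Graphs are finite and simple. The input is $G=(V,E)$ with $V=[n]$, and $n$ is known to the tester. For graphs on the same vertex set, $\dist$ counts the pairs on which they differ.

\paragraph{Query access models}
A \emph{random-neighbor query} at $v$ returns a uniform neighbor of $v$, or reports that $v$ is isolated. The \emph{adjacency-list model} allows queries for the degree of $v$ and for its $i$th neighbor. Following~\cite{PY26}, a \emph{threshold-list query} with threshold $d$ returns the sorted neighbor list of $v$ if $\deg v\le d$, and otherwise reports that $\deg v>d$. Adjacency-list access simulates these two kinds of query with $2$ and $d+1$ queries, respectively.

\paragraph{Property testing}
A tester must accept inputs with the property and reject $\eps$-far inputs, each with probability at least $2/3$. It is \emph{one-sided} if it always accepts the former. We count only queries, and the tester may depend arbitrarily on the property.

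\paragraph{Sparse graphs}
A $K_t$-minor-free graph on $m$ vertices has $O_t(m)$ edges, and gluing two such graphs along a common clique creates no $K_t$ minor~\cite{Die17}. The \emph{treedepth} $\td$ is $0$ for the graph with no vertices, is $1+\min_v\td(X-v)$ for a connected graph $X$, and is otherwise the maximum over components. We use four further results.

\begin{theorem}[Hodor--La--Micek--Rambaud~\cite{HLMR26}]\label{thm:frag}
Let $X$ be a $K_t$-minor-free graph with nonnegative vertex weights, and let $a\ge1$ be an integer. One can delete vertices carrying at most a $1/a$ fraction of the weight so that the remaining graph has treedepth $O_t(a^{t-1})$.
\end{theorem}

This follows by averaging from their bound on fractional treedepth fragility, which builds on Dvo\v r\'ak and Sereni~\cite{DS20}. Theorem~\ref{thm:main} needs only some bound in terms of $a$ and $t$, which is in~\cite{DS20,EN22}.

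\begin{theorem}[Ding~\cite{Din92}]\label{thm:ding}
For each $D$, the graphs of treedepth at most $D$ contain no infinite antichain in the induced-subgraph order.
\end{theorem}

\begin{theorem}[Kumar--Seshadhri--Stolman~\cite{KSS21}]\label{thm:kss}
Fix $t$. There is a procedure with the following behavior on a $K_t$-minor-free $n$-vertex graph of maximum degree at most $\Delta$, given $\xi\in(0,1)$. Each seed determines a partition of the vertices into parts of size $\poly(\Delta/\xi)$. The procedure returns the part of a given vertex using $\poly(\Delta/\xi)$ adjacency-list queries. For at least $2/3$ of the seeds, at most $\xi\Delta n$ edges join different parts.
\end{theorem}

An \emph{$A$-path} is a path with at least one inner vertex that meets the vertex set $A$ exactly in its two ends.

\begin{theorem}[Mader; see {\cite[Section~3.4]{Die17}}]\label{thm:mader}
If a graph has at most $m$ internally disjoint $A$-paths, then some set of at most $2m$ vertices outside $A$ meets every $A$-path.
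\end{theorem}

The next lemma is a form of the almost-wideness of minor-closed classes~\cite{ADK06}. We include the proof. A vertex \emph{sees} a set if it has a neighbor in it.

\begin{lemma}[Sunflowers]\label{lem:sun}
For all $t$ and $M$ there is $f(t,M)$ with the following property. Let $Y$ be $K_t$-minor-free and let $W\subseteq V(Y)$. Among any $f(t,M)$ disjoint connected subsets of $V(Y)\setminus W$ there are $M$ sets with a \emph{core} $B\subseteq W$: we have $|B|<t$, each vertex of $B$ sees all $M$ sets, and each vertex of $W\setminus B$ sees at most one of them.
\end{lemma}

\begin{proof}
Let the integer $c\ge1$ bound the number of edges per vertex in $K_t$-minor-free graphs. Put $f_t:=t$, $f_i:=M(cf_{i+1}^2+1)$ for $i<t$, and $f(t,M):=f_0$. Take the largest $i\le t$ such that some $f_i$ of the sets are all seen by each vertex of some $B\subseteq W$ with $|B|=i$. Then $i<t$, since $K_{t,t}$ has a $K_t$ minor. Keep only these $f_i$ sets. By maximality, each vertex of $W\setminus B$ sees fewer than $f_{i+1}$ of them.

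Two sets \emph{conflict} if some vertex of $W\setminus B$ sees both. Contract each set to a vertex. Let each vertex of $W\setminus B$ that sees at least two sets choose a random pair of those sets and become an edge between them. The resulting minor has at most $cf_i$ edges, and it contains each conflicting pair with probability at least $2/f_{i+1}^2$. Hence the conflict graph has average degree at most $cf_{i+1}^2$. By Tur\'an's theorem it has an independent set of size $M$.
\end{proof}

\section{Decomposing the graph into a scaffold}\label{sec:dec}

This section defines the structure used in the analysis and constructs it in two ways. Fix $t\ge3$ and let $G$ be $K_t$-minor-free. Fix an integer $c\ge1$ such that every $K_{2t}$-minor-free graph on $m$ vertices has at most $cm$ edges. Set
\[
\beta:=\frac{\eps}{10t},\qquad d:=\left\lceil\frac{24c^2}{\beta}\right\rceil,\qquad w(v):=\max\{1,\deg v\}.
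\]
The \emph{weight} of a set $A$ is $w(A):=\sum_{v\in A}w(v)$, so $|A|\le w(A)$ and $w(V)\le3cn$.

A vertex is \emph{low} if its degree is at most $d$, and \emph{high} otherwise. The set $V^h$ of high vertices has size at most $2cn/d$. A pair is \emph{hidden} if both its vertices are high, and \emph{visible} otherwise. A high vertex is \emph{bad} if more than half of its neighbors are high. The bad vertices have total weight at most $4|E(G[V^h])|\le8c^2n/d\le\beta n/3$.

\begin{definition}[Scaffold]
A \emph{$(D,s)$-scaffold} consists of a rooted tree of depth at most $D$ and a set $U\subseteq V$. The nodes of the tree are disjoint subsets of $V$. The root $\bot$ is empty, every other inner node is a single vertex, and every leaf has between $1$ and $s$ vertices. Write $T_x$ for the union of $x$ and its descendants, and $\Anc(x)$ for the union of its proper ancestors. We require:
\begin{enumerate}
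\item[(S1)] $U\subseteq T_\bot$ and $w(V\setminus U)\le\beta n$;
\item[(S2)] every visible edge of $G[U]$ lies within a node, or joins a node to one of its ancestors.
\end{enumerate}
\end{definition}

In particular $w(T_\bot)\ge n/2$. A \emph{record} is a subgraph $Q$ of $G$; it will consist of the vertices and edges that the tester has seen. A node $x\ne\bot$ is \emph{present} in $Q$ if $x\subseteq V(Q)$ and $Q[x]$ is connected. In that case, let $S_x$ be the vertex set of the component of $Q[T_x]$ that contains $x$. The root is always present, with $S_\bot:=V(Q)\cap T_\bot$. A child $y$ of a present node $x$ is \emph{attached} if $y$ is present and $y\subseteq S_x$. Then $S_y\subseteq S_x$.

A \emph{jump} is a randomized procedure that starts from a vertex or from $\bot$. It returns a vertex, together with a record containing the start vertex (if any) and the returned vertex. It is \emph{$p$-guided} for a scaffold if the following holds.
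\begin{enumerate}
\item[(S3)] For every node $x$ and child $y$, with probability at least $p\,w(T_y)/w(T_x)$, a jump from $x$ returns a vertex of $y$ and a record in which $y$ is attached.
\end{enumerate}

\subsection{Minor-free graphs}

\begin{lemma}\label{lem:scaf}
There is a jump, depending only on $t$ and $\eps$ and making $O_t(\eps^{-(t+1)})$ random-neighbor queries, that is $p$-guided for some $(D,1)$-scaffold of $G$. Here $D$ and $p$ depend only on $t$ and $\eps$, with $D=O_t(\eps^{-(t-1)})$ and $\log(1/p)=O_t(\eps^{-(t+1)}\log(2/\eps))$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:frag} gives a set of weight at most $\beta n/3$ whose deletion leaves treedepth at most $D=O_t(\beta^{-(t-1)})$. Add the bad vertices to it, and call the result $X_0$. Put
\[
\rho:=\frac{\beta}{36cdD},\qquad \ell:=\lceil1/\rho\rceil,\qquad \mu:=\frac{\rho^\ell}{\ell+1}.
\]

\emph{The tree.} We recursively process a connected set $C$ below an existing node $x$, beginning with the components of $G-X_0$ below $\bot$. Choose $r\in C$ with $\td(G[C]-r)<\td(G[C])$, and make $r$ a child of $x$. Define
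\[
C_0:=\{r\},\qquad C_{i+1}:=C_i\cup\{v\in C: v\text{ has at least }\rho w(v)\text{ neighbors in }C_i\}.
\]
Choose $i<\ell$ with $w(C_{i+1}\setminus C_i)\le\rho w(C)$, and \emph{cut} the edges between $C_i$ and $C\setminus C_i$. At most $\rho w(C)$ of them end in $C_{i+1}\setminus C_i$, and at most $\rho w(C)$ end in $C\setminus C_{i+1}$. Process the components of $G[C_i]-r$ below $r$, and the components of $G[C\setminus C_i]$ below $x$. At the end, $T_r=C_i$.

Each recursive call lowers the treedepth, so there are at most $D$ levels of recursion, and the tree has depth at most $D$. The sets on one level are disjoint, so at most $2\rho Dw(V)$ edges are cut. Their low endpoints form a set $X_1$ of weight at most $4d\rho Dw(V)\le\beta n/3$. Let $U:=V\setminus(X_0\cup X_1)$, which gives (S1). The ends of an uncut edge of $G-X_0$ stay in the same set until one of them is chosen as $r$, and then the other lies in $T_r$. Every visible cut edge has an end in $X_1$. This proves (S2).

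\emph{The jump.} Choose $j\in\{0,\dots,\ell\}$ uniformly, walk randomly for $j$ steps, record the walk, and return its last vertex. A walk from $\bot$ starts at a uniform vertex, and a walk at an isolated vertex stays there.

Let $r\ne\bot$ be a node and let $v\in T_r$. From any vertex of $C_{i'+1}\setminus C_{i'}$, one step enters $C_{i'}$ with probability at least $\rho$. Hence a walk from $v$ reaches $r$ within $\ell$ steps, without leaving $T_r$, with probability at least $\rho^\ell$. Reversing such a walk multiplies its probability by $w(v)/w(r)$. Therefore
\begin{equation}\label{eq:jump}
\Pr[\text{a jump from $r$ stays in $T_r$ and returns $v$}]\ge\mu\,\frac{w(v)}{w(r)}.
\end{equation}
Summing over $v\in T_r$ gives $w(r)\ge\mu w(T_r)$, for every node $r\neq\bot$. So for a child $y$ of $r$, the probability in~\eqref{eq:jump} with $v=y$ is at least $\mu^2w(T_y)/w(T_r)$.

Finally, let $y$ be a child of $\bot$. If $y$ is low, consider $j=0$. If $y$ is high, consider $j=1$ and use that $y$ is not bad. In both cases a jump from $\bot$ returns $y$ with probability at least
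\[
\frac{w(y)}{2d(\ell+1)n}\ge\frac{2\mu w(y)}{n}\ge\mu^2\,\frac{w(T_y)}{w(T_\bot)},
\]
because $\rho^\ell\le1/(4d)$. Thus (S3) holds with $p:=\mu^2$.
\end{proof}

\subsection{Graphs with no $K_{2,k}$ minor}

Now let $G$ be $K_{2,k}$-minor-free, and take $t:=k+2$. The next lemma plays the role that the outerplanar decomposition of~\cite{BKN16} plays in~\cite{PY26}.

\begin{lemma}\label{lem:hubs}
Let $\gamma\in(0,1/2]$. There is $\Delta_0=\gamma^{-O_k(1)}$ such that, for every $\Delta\ge\Delta_0$, deleting at most $\gamma n$ edges separates all vertices of degree greater than $\Delta$ from one another.
\end{lemma}

\begin{proof}
Consider a family of internally disjoint $A$-paths. Their pairs of ends form a minor of $G$ on $A$, so there are at most $c|A|$ pairs. Each pair is joined by fewer than $k$ of the paths. By Theorem~\ref{thm:mader}, there is $A'\supseteq A$ with $|A'|\le(1+2ck)|A|$ that contains an inner vertex of every $A$-path.

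Let $A_0$ be the set of vertices of degree greater than $\Delta$, and put $A_{i+1}:=A_i'$. Let $j$ be least with $2^{j-1}\ge2c/\gamma$. Delete the edges inside $A_j$, and call the result $G_1$. This deletes at most $c(1+2ck)^j\cdot2cn/\Delta$ edges, which is at most $\gamma n/2$ for a suitable $\Delta_0=\gamma^{-O_k(1)}$.

For $i<j$, a path of $G_1$ between two vertices of $A_i$ contains an $A_i$-path, and so has an inner vertex in $A_{i+1}$. By downward induction on $i$, distinct vertices of $A_i$ are at distance at least $2^{j-i}$ in $G_1$. For some $a$ with $0\le a<2^{j-1}$, at most $cn/2^{j-1}\le\gamma n/2$ edges of $G_1$ join distance $a$ from $A_0$ to distance $a+1$. Delete these too. If two vertices of $A_0$ were still connected, some two vertices of $A_0$ would be at distance at most $2a+1<2^j$ in $G_1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:scaf2}
There is a jump, depending only on $k$, $\eps$, and a random seed, with the following properties. It makes random-neighbor queries and threshold-list queries. With probability at least $2/3$ over the seed, it is $p$-guided for some $(2,s)$-scaffold of $G$. The number of queries, the threshold, the size of the record, $s$, and $1/p$ are all $(2/\eps)^{O_k(1)}$.
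\end{lemma}

\begin{proof}
Put $\gamma:=\beta/(8d)$ and $\Delta:=\max\{d,\lceil\Delta_0\rceil\}$. Call a vertex of degree greater than $\Delta$ a \emph{hub}. Apply Theorem~\ref{thm:kss} with $\xi:=\gamma/\Delta$ to the graph obtained from $G$ by isolating all hubs. A query to that graph costs $O(\Delta)$ threshold-list queries to $G$. Let $s$ bound the part size, and assume that the seed is one for which at most $\gamma n$ edges join different parts.

Cut these edges and the edges from Lemma~\ref{lem:hubs}. After the cut, call the components left by removing the hubs \emph{pieces}. A piece lies within one part and has uncut edges to at most one hub. The hubs that are not bad become children of $\bot$. A piece becomes a child of its hub if it has one that is not bad, and a child of $\bot$ otherwise. Let $U$ omit the bad hubs and the low endpoints of cut edges. The omitted weight is at most $\beta n/3+4\gamma dn\le\beta n$, so (S1) and (S2) hold.

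A jump from $\bot$ picks a uniform vertex $u$. A jump from a vertex picks a random neighbor $u$ and records the edge used. If $u$ is not a hub, the jump computes the part of $u$ and records all edges of $G$ that meet it. It then returns either $u$ or a random neighbor of $u$, each with probability $1/2$. (An isolated vertex is used in place of its missing neighbor.)

A piece has weight at most $s\Delta$. A jump from its parent $x$ returns a vertex of the piece and attaches the piece with probability at least $1/(2n)$ if $x=\bot$, and at least $1/(2w(x))$ otherwise. A hub $y$ that is not bad has $w(T_y)\le2s\Delta w(y)$, and a jump from $\bot$ returns it with probability at least $w(y)/(4dn)$. Thus (S3) holds with $p:=1/(16ds\Delta)$.
\end{proof}

\section{The tester: algorithm and analysis}\label{sec:test}

This section shows that the sample determines a repair of the input. A \emph{completion} of a record $Q$ is a graph on $V(Q)$ that contains $Q$ and agrees with $G$ on all visible pairs in $V(Q)$. One threshold-list query at each vertex of $Q$ determines the set of completions.

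The procedure $\mathbf{Explore}(v,i)$ does nothing if $i=0$. Otherwise it makes $q$ independent jumps from $v$, and calls $\mathbf{Explore}(u,i-1)$ for each returned vertex $u$. Its record is the union of the records of all its jumps.

\medskip
\begin{algorithm}[H]
\caption{\textbf{TestHereditary} (one execution)}\label{alg}
\If{$n<n_0$}{Read $G$ using threshold $n_0$, and accept exactly when $G\in\cP$\;}
Let $Q$ be the record of $\mathbf{Explore}(\bot,D)$\;
Make a threshold-list query with threshold $d$ at every vertex of $Q$\;
Accept exactly when $Q$ has a $K_t$-minor-free completion in $\cP$\;
\end{algorithm}
\medskip

\begin{theorem}[Repair from a sample]\label{thm:repair}
There is $D^*=D^*(t,\eps)$ such that the following holds for every $h\ge1$, with suitable $n_0=n_0(t,h)$ and $q=(2^Ds/(p\eps))^{O_{t,h}(D)}$. Suppose that $n\ge n_0$ and that the jump is $p$-guided for a $(D,s)$-scaffold of $G$. Then, with probability at least $19/20$, for every $K_t$-minor-free completion $Y$ of $Q$ there is a graph $G^*$ on $V$ such that
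\begin{enumerate}
\item $\dist(G,G^*)\le\eps n$ and $\td(G^*)\le D^*$;
\item every induced subgraph of $G^*$ with at most $h$ vertices is isomorphic to an induced subgraph of $Y$.
\end{enumerate}
\end{theorem}

It matters for Theorem~\ref{thm:main} that $D^*$ does not depend on $h$. We first define local repairs, then show that the sample is representative, and then glue the local repairs together.

\subsection{Parameter setting and local repairs}

Let $A$ and $B$ be disjoint vertex sets in a graph. The \emph{pattern} of $A$ over $B$ is the graph induced on $A$, with each vertex labeled by its set of neighbors in $B$, up to label-preserving isomorphism. The \emph{profile} of $A$ over $B$ is the set of patterns of the subsets of $A$ with at most $h$ vertices. For a fixed $B$ with $|B|<t$ there are at most $\pi=\pi(t,h)$ possible profiles. Set
\[
M_0:=ch+1,\quad M:=h+t+hM_0,\quad \Lambda:=2^Df(t,\pi M),\quad
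\delta:=\frac{\beta}{3c(D+1)},\quad \theta:=\frac{\delta}{2\Lambda}.
\]

A child $y$ of $x$ is \emph{heavy} if $w(T_y)\ge\theta w(T_x)$, and \emph{light} otherwise. A \emph{head} is the root or a light node. The \emph{cell} of a head $r$ consists of $r$ and all nodes reached from it by repeatedly passing to heavy children. Let $Z_r$ be the set of vertices of $U$ in the nodes of this cell. For any node $x$, let $Z^+_x$ be the union of $Z_r$ over the heads $r$ on the path from $\bot$ to $x$, both ends included. A node has at most $1/\theta$ heavy children, so
\[
|Z^+_x|\le z:=(D+1)^2s\,\theta^{-D}.
\]
If $y$ is a light child of $x$, then $Z^+_x\cap T_y=\emptyset$.

\begin{definition}[Local repair]
Let $r$ be a head and let $B\subseteq U\setminus T_r$ with $|B|<t$. A \emph{repair of $r$ over $B$} is a graph $R$ on $A\cup B$, where $A\subseteq T_r\cap U$, such that:
\begin{enumerate}
\item[(R1)] for every visible pair $uv$ with $u\in A$ and $v\in A\cup(U\setminus T_r)$, we have $uv\in E(R)$ if and only if $uv\in E(G)$;
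\item[(R2)] $B$ is a clique of $R$, and $R$ is $K_{2t}$-minor-free;
\item[(R3)] $w((T_r\cap U)\setminus A)\le\delta\sum_xw(T_x)$, summed over $r$ and its descendants.
\end{enumerate}
The profile of the repair is the profile of $A$ over $B$ in $R$.
\end{definition}

A \emph{state} at a node $x$ is a pair $(B,\Pi)$, where $B\subseteq Z^+_x$, $|B|<t$, and $\Pi$ is a profile over $B$. A \emph{menu} at $x$ is a set of states, so there are at most $2^{\pi(z+1)^t}$ menus. A light child of $x$ \emph{fits} a menu if, for some state $(B,\Pi)$ in the menu, it has a repair over $B$ whose profile is contained in $\Pi$. None of these notions depends on the sample.

\subsection{The sample is representative}

Working upward from the leaves, call a node $x$ \emph{captured} by a record if it is present and the following hold.
\begin{enumerate}
\item[(C1)] Every heavy child of $x$ is attached and captured.
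\item[(C2)] For every menu at $x$, if the light children $y$ that do not fit it satisfy $\sum_yw(T_y)>\delta w(T_x)$, then more than $\Lambda$ of them are attached and captured.
\end{enumerate}
A present leaf is captured. A captured node stays captured when the record grows.

\begin{lemma}\label{lem:capture}
For a suitable $q=(2^Ds/(p\eps))^{O_{t,h}(D)}$, the record of $\mathbf{Explore}(\bot,D)$ captures $\bot$ with probability at least $19/20$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that $\mathbf{Explore}(x,i)$ captures an inner node $x$ of height at most $i$ with probability at least $19/20$. A \emph{trial} is one jump from $x$ together with its recursive call. It \emph{collects} a child $y$ if the jump returns a vertex of $y$, and $y$ is attached and captured in the record of the trial. The $q$ trials are independent, and each collects at most one child. By (S3) and induction, a trial collects $y$ with probability at least $p\,w(T_y)/(2w(T_x))$.

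Hence (C1) fails with probability at most $\theta^{-1}e^{-qp\theta/2}$. Now fix a menu to which (C2) applies. While at most $\Lambda$ non-fitting light children have been collected, the others have total weight at least $(\delta-\Lambda\theta)w(T_x)=\delta w(T_x)/2$. So the next trial collects a new one with probability at least $p\delta/4$. Split the trials into $\Lambda+1$ blocks, and take a union bound over blocks and menus. This shows that (C2) fails with probability at most
\[
2^{\pi(z+1)^t}(\Lambda+1)\exp\left(-\frac{p\delta}{4}\left\lfloor\frac q{\Lambda+1}\right\rfloor\right).
\]
Both failure probabilities are at most $1/40$ for some $q$ of the stated size.
\end{proof}

\subsection{Gluing local repairs}

The next lemma is deterministic.

\begin{lemma}\label{lem:glue}
Let $Y$ be a $K_t$-minor-free completion of $Q$. Let $r$ be a head such that $r$ and all its ancestors are captured. Let $B\subseteq Z^+_r\setminus T_r$ have fewer than $t$ vertices and contain every vertex of $\Anc(r)\cap U$ that sees $S_r$ in $Y$. Then $r$ has a repair over $B$ whose profile is contained in the profile of $S_r\cap U$ over $B$ in $Y$.
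\end{lemma}

\begin{proof}
We use induction on the height of $r$. Throughout, ``sees'' refers to $Y$. By (C1), all nodes in the cell of $r$ are captured, $Z_r\subseteq S_r$, and $Z^+_r\subseteq V(Q)$. Put $W:=B\cup Z_r$. Call a light child of a node of the cell \emph{active} if it is attached and captured. The sets $S_y$ of the active children are disjoint, connected in $Y$, and contained in $S_r\setminus W$.

\emph{Grouping the sampled children.} Fix a node $x$ of the cell. The \emph{trace} of an active child $y$ of $x$ is the set of vertices of $\Anc(y)\cap U$ that see $S_y$. There are at most $2^D$ traces, and each lies in $W$ by the assumption on $B$.

Suppose that at least $f(t,\pi M)$ unused active children of $x$ have the same trace. By Lemma~\ref{lem:sun}, the sets $S_y$ of $\pi M$ of them have a core $B'\subseteq W$. For $M$ of these, the sets $S_y\cap U$ have the same profile $\Pi'$ over $B'$ in $Y$. Call these $M$ children a \emph{bunch} with state $(B',\Pi')$, mark them as used, and repeat. At most $\Lambda$ active children of $x$ remain unused.

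Since $M\ge2$, the core of a bunch contains its trace. By induction, each member of the bunch has a repair over $B'$ with profile contained in $\Pi'$. So all members fit the menu formed by the states of the bunches at $x$. By (C2), the light children of $x$ that do not fit this menu have total weight at most $\delta w(T_x)$.

\emph{The construction.} Do this for every node of the cell, and discard the subtrees of the non-fitting light children. Every other light child $y$, sampled or not, has a repair $R_y$ on $A_y\cup B_y$ that matches the state of some bunch. Let $R$ be the union of $Y[W]$, a clique on $B$, and the graphs $R_y$ with the edges inside $B_y$ removed. Thus $A=Z_r\cup\bigcup_yA_y$. Adding up the discarded weights gives (R3).

\emph{Visible pairs.} A pair with an end in some $A_y$ is correct by (R1) for $R_y$. A pair between $Z_r$ and $W$ is correct because $Y$ is a completion. It remains to consider a visible edge $uv$ of $G$ with $u\in Z_r$ and $v\in U\setminus T_r$. By (S2), $v\in\Anc(r)$, so $v\in V(Q)$ and $uv\in E(Y)$. Hence $v\in B$, and $uv\in E(R)$. This proves (R1).

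\emph{Minors.} Add to $Y[W]$ a clique on the core of each bunch. The result is a minor of $Y$: for a bunch with core $B'$, contract $|B'|$ of its sets $S_y$ into distinct vertices of $B'$. This is possible because the bunches are disjoint and $M\ge t$. Adding a clique on $B$ creates no $K_{2t}$ minor, since $|B|<t$. The graph $R$ is a subgraph of the graph obtained by gluing the $R_y$ to this graph along the cliques $B_y$. This proves (R2).

\emph{The profile.} Take at most $h$ vertices of $A$. They split into a set $P_0\subseteq Z_r$ and nonempty sets $P_1,\dots,P_m$ in distinct sets $A_y$. Let $(B_j,\Pi_j)$ be the state of the bunch that was used for the child containing $P_j$. At most $h+t$ members of that bunch have their set $S_y$ seen by a vertex of $(P_0\cup B)\setminus B_j$. From the remaining members choose a pool of $M_0$, with disjoint pools for different $j$. This is possible because $M=h+t+hM_0$.

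Each member $y$ of the $j$th pool supplies a subset of $S_y\cap U$ whose pattern over $B_j$ in $Y$ equals that of $P_j$ in $R$. Choose one subset $P_j'$ from each pool independently and uniformly, as in the transversal argument of~\cite{PY26}. All the supplied subsets together have at most $hM_0$ vertices, so they span at most $chM_0$ edges of $Y$. An edge between two pools has both ends chosen with probability $1/M_0^2$. Since $M_0>ch$, some choice has no edge between different sets $P_j'$.

For this choice, $P_j'$ has the same neighbors in $P_0\cup B$ as $P_j$, vertex by vertex. Hence $P_0\cup P_1'\cup\dots\cup P_m'$ has the same pattern over $B$ in $Y$ as the original set has in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
By Lemma~\ref{lem:capture}, we may assume that $\bot$ is captured. Apply Lemma~\ref{lem:glue} with $r=\bot$ and $B=\emptyset$. We get a $K_{2t}$-minor-free graph $R$ on a set $A\subseteq U$. It agrees with $G$ on visible pairs, and its induced subgraphs on at most $h$ vertices all occur as induced subgraphs of $Y$. Moreover, $w(U\setminus A)\le\delta(D+1)w(V)\le\beta n$.

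By Theorem~\ref{thm:frag}, deleting weight at most $\beta n$ from $R$ leaves a graph $R^*$ of treedepth at most $D_1=D_1(t,\eps)$. Its vertex set $A^*$ satisfies $w(V\setminus A^*)\le3\beta n$.

It remains to put back the missing vertices. The graph $R^*$ has at least $n/2$ vertices, so it has an independent set $I$ of size at least $n/(4c+2)$. Let $n_0:=(4c+2)f(2t,h)$. Lemma~\ref{lem:sun}, with $W=A^*\setminus I$, gives vertices $u_1,\dots,u_h\in I$ with a core $B$ of size less than $2t$. Form $G^*$ from $R^*$ by adding every vertex of $V\setminus A^*$ with neighborhood exactly $B$. Then $\td(G^*)\le D^*:=D_1+2t$.

Consider a set of $m$ old and at most $h-m$ new vertices. Each old vertex outside $B$ equals or is adjacent to at most one $u_i$. So at least $h-m$ of the $u_i$ can replace the new vertices without changing the induced subgraph. This proves the second conclusion.

On pairs meeting $V\setminus A^*$, the graph $G$ has at most $3\beta n$ edges and $G^*$ has at most $6t\beta n$. Inside $A^*$ the two graphs differ only on hidden pairs, and together they have at most $2c|V^h|\le\beta n$ edges there. Thus $\dist(G,G^*)\le(6t+4)\beta n\le\eps n$.
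\end{proof}

\section{From adjacency-list access to the random-neighbor model}\label{sec:rn}

We now choose $h$, count queries, and remove the threshold-list queries.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}]
Choose $t\ge3$ so that the inputs are $K_t$-minor-free. For Theorem~\ref{thm:finite}, let $\cP$ be induced-$\mathcal F$-freeness and let $h\ge1$ bound the orders of the graphs in $\mathcal F$. For Theorem~\ref{thm:main}, consider the graphs of treedepth at most $D^*$ that are not in $\cP$ and are minimal such in the induced-subgraph order. By Theorem~\ref{thm:ding} there are finitely many, and we let $h\ge1$ bound their orders. In both cases, a graph of treedepth at most $D^*$ is in $\cP$ whenever all its induced subgraphs on at most $h$ vertices are.

Run Algorithm~\ref{alg} twice independently, and reject if either run rejects. For Theorem~\ref{thm:finite}(b), take $t=k+2$ and use the jump of Lemma~\ref{lem:scaf2}, with one seed per run. Otherwise use the jump of Lemma~\ref{lem:scaf}. Inputs with $n<n_0$ are decided exactly, so assume $n\ge n_0$.

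If $G\in\cP$, then $G[V(Q)]$ is a $K_t$-minor-free completion in $\cP$, and the tester accepts. Suppose that $G$ is $\eps$-far from $\cP$. A run has the conclusion of Theorem~\ref{thm:repair} with probability at least $\frac23\cdot\frac{19}{20}$. On that event, a $K_t$-minor-free completion in $\cP$ would give $G^*\in\cP$ within distance $\eps n$, so the run rejects. Two runs therefore reject with probability greater than $0.86$.

A run makes at most $2q^D=(2^Ds/(p\eps))^{O_{t,h}(D^2)}$ jumps. With Lemma~\ref{lem:scaf}, the logarithm of this number is $O_{t,h}(\eps^{-(3t-1)}\log(2/\eps))=O_{t,h}(\eps^{-3t})$. With Lemma~\ref{lem:scaf2}, we have $D=2$ and the number is polynomial in $1/\eps$. The cost of a jump and of the queries on its record is polynomial in $1/\eps$. This gives one-sided adjacency-list testers with the stated bounds.

For the random-neighbor model we use the neighborhood recovery of~\cite{PY26}. To answer a threshold-list query with threshold $d'$, draw $\lceil(d'+1)\ln((d'+1)/\eta)\rceil$ random neighbors. Report a large degree if $d'+1$ distinct vertices appear, and otherwise report the vertices that appeared. By the coupon-collector bound, the answer is wrong with probability at most $\eta$, whatever happened earlier.

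Let $m$ bound the number of queries in an exact execution, take $\eta:=1/(100m)$, and stop if the simulated execution exceeds $m$ queries. Except with probability $1/100$, the simulated and exact executions coincide. The number of queries grows by a factor $O(d'\log(d'm))$, which preserves all the stated bounds.
\end{proof}

\section{Lower bounds}\label{sec:low}

We encode systems of Boolean constraints as instances of induced-$H$-freeness, and then choose two hard families of systems. All queries here are adjacency-list queries.

\subsection{Encoding constraints in hidden pairs}

A \emph{network} $\cN$ is a graph with all degrees $1$ or $3$. Each node $v$ has a positive integer \emph{multiplicity} $m_v$, and each node of degree $3$ has a set of \emph{allowed} numbers in $\{0,1,2,3\}$. An assignment of bits to the edges \emph{violates} such a node if the sum of its three bits is not allowed. Nodes of degree $1$ are unconstrained and are called \emph{free ends}.

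We use \emph{copy nodes}, with allowed set $\{0,3\}$, and \emph{parity nodes}, with allowed set $\{0,2\}$. A \emph{pin} has allowed set $\{0\}$ or $\{3\}$ and is adjacent to two free ends, so it fixes the bit on its third edge. Parallel edges can always be avoided by inserting a copy node with a free end.

\paragraph*{The forbidden graph.}
Up to isomorphism there are $20$ rooted graphs $J$ on four vertices. Four have root degree $0$, and four have root degree $3$. Form $F_J$ from $J$ by joining the root to each of the other three vertices by five new paths of length two. The rooted graphs $F_J$ are connected and planar, and each has $19$ vertices. They are pairwise non-isomorphic, because the non-root vertices of $J$ are exactly those with at least five common neighbors with the root.

Let $H$ be the disjoint union of the twenty graphs $F_J$, with the square of a $20$-cycle placed on their roots. This square is $4$-regular, $2$-connected, and planar; we call it the \emph{ring}. Hence $H$ is connected and planar. The \emph{$J$-gadget} is $H$ with the non-root vertices of $F_J$ deleted, and its \emph{port} is the root of $F_J$.

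\paragraph*{The input graph.}
The graph $G(\cN)$ contains the nodes of $\cN$, but not its edges. For each edge $uv$ of $\cN$, it has $\max\{m_u,m_v\}$ new vertices, called \emph{links}, adjacent to $u$ and $v$. For each node $v$ of degree $3$ and each $J$ whose root degree is not allowed at $v$, it has $m_v$ copies of the $J$-gadget, with their ports identified with $v$. Thus $G(\cN)$ has $O(\sum_vm_v)$ vertices.

A pin carries $16$ types of gadget whichever its value is, and all gadgets have the same order and the same port degree. We can therefore fix the vertex names and list orders so that changing a pin affects only the lists of that pin and of its gadget vertices. In particular, \emph{the answer to a query depends on the value of at most one pin, which is determined by the queried vertex}.

\begin{lemma}\label{lem:encode}
Suppose that all multiplicities are at least $M\ge8$.
\begin{enumerate}
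\item[\textup{(a)}] If every assignment violates nodes of total multiplicity at least $m$, then $G(\cN)$ has distance at least $m/8$ from induced-$H$-freeness.
\item[\textup{(b)}] If some assignment violates no node, there is a random induced-$H$-free graph $G'$ on the same vertices such that every $q$-query algorithm accepts $G'$ and $G(\cN)$ with probabilities that differ by at most $q/M$.
\item[\textup{(c)}] The graphs $G(\cN)$ and $G'$ have no subdivision of $K_5$, and they are planar if $\cN$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y$ be an induced-$H$-free graph on the same vertices. Call a vertex \emph{touched} if it lies in a pair on which $Y$ and $G(\cN)$ differ. Give an edge of $\cN$ the bit $1$ exactly when it is an edge of $Y$.

Suppose that this assignment violates $v$. Then $v$ and its three neighbors in $\cN$ induce in $Y$ a rooted graph $J$ whose gadgets are attached at $v$. Five untouched links on each of the three edges at $v$, together with a $J$-gadget at $v$ whose non-port vertices are untouched, would complete an induced $H$ in $Y$. Hence at least $m_v-4\ge m_v/2$ links and non-port gadget vertices at $v$ are touched. A touched vertex is counted for at most two nodes, and an edit touches two vertices. This gives the bound.

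(b) Fix a satisfying assignment. For each edge $uv$ with bit $1$, choose one of its links $z$ uniformly at random. Delete $uz$ and $vz$, and add $uv$ in the two list positions that $z$ occupied. This defines $G'$.

Run an algorithm on $G(\cN)$, with its coins fixed. It behaves identically on $G'$ unless a chosen link is queried or returned. Each query involves at most one link, and a given link is chosen with probability at most $1/M$. This gives the bound $q/M$.

Suppose that $\varphi$ embeds $H$ into $G'$ as an induced subgraph. The image of the ring lies in one block of $G'$. Neither the subgraph on the nodes and links nor any $F_J$ has a $4$-regular subgraph: after removing vertices of degree at most two, their maximum degree is at most three. So $\varphi$ maps the ring onto the ring of some gadget, say a $J$-gadget at $v$.

Consider the part $F_J$ of $H$, for this same $J$. If its root is not mapped to $v$, then $F_J$ is mapped into a copy of some $F_{J'}$ with $J'\ne J$, root to root. This is impossible, because the two have equal order and are not isomorphic. So the root is mapped to $v$. The other three vertices of $J$ are mapped to vertices that have at least five common neighbors with $v$. Only the three neighbors of $v$ in $\cN$ qualify. Hence the three bits at $v$ add up to the root degree of $J$, which is not allowed. This contradiction shows that $G'$ is induced-$H$-free.

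(c) Both graphs are subgraphs of a graph obtained from $\cN$ by adding paths parallel to edges and attaching planar graphs at single vertices. This preserves planarity. A subdivision of $K_5$ would lie in one block, and hence among the nodes and links, with nodes as its branch vertices. On the four paths leaving a branch vertex $v$, the first nodes after $v$ would be four distinct neighbors of $v$ in $\cN$, which is impossible.
\end{proof}

We use the lemma as follows. Suppose that a network $\cN_a$ has pins that encode a vector $a$, each pin belonging to one coordinate. Suppose that we have two distributions of $a$ with these properties:
\begin{enumerate}
\item[(i)] under the first, $\cN_a$ is always satisfiable;
\item[(ii)] under the second, $G(\cN_a)$ is $\eps$-far from induced-$H$-freeness with probability at least $9/10$;
\item[(iii)] any $q$ coordinates have the same joint distribution under both, and $q\le M/100$.
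\end{enumerate}
Then there is no $q$-query tester. Indeed, for fixed coins, each transcript on $G(\cN_a)$ is an event about at most $q$ coordinates. So the acceptance probability is the same under the two distributions. It is at least $2/3-1/100$ under the first, by Lemma~\ref{lem:encode}(b), and at most $1/3+1/10$ under the second.

\subsection{Planar graphs}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $\mathbb F$ be the field with $L:=2^b$ elements, written as $b$-bit vectors. Take the complete binary tree of depth $bL$. A tree vertex of depth $bi$ is a \emph{station} of level $i$. For $i<L$, the $L$ stations of level $i+1$ below a station $u$ of level $i$ are denoted by $u_\alpha$, for $\alpha\in\mathbb F$.

\emph{The two distributions.} Give the root a value $\sigma\in\{0,1\}$. For each station $u$ that is not a leaf, choose $r_u\in\mathbb F$ uniformly and independently, and define the values below it by
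\[
s_{u_\alpha}:=r_u+\alpha s_u .
\]
Let $a$ be the vector of leaf values. The first distribution has $\sigma=0$ and the second has $\sigma=1$.

We claim that, below a station $u$ of level $L-j$, any set of fewer than $2^j$ leaves has a joint distribution that does not depend on $s_u$. This is trivial for $j=0$. For $j>0$, at most one $u_\alpha$ has $2^{j-1}$ or more of the leaves below it. Given $s_u$ and $r_u$, the subtrees are independent, and by induction the leaves in each other subtree have a fixed distribution. The value of the exceptional $u_\alpha$ is uniform for every $s_u$. This proves the claim. So (iii) holds for $q<2^L$ and any $M\ge100\cdot2^L$.

\emph{Planar modules.} An $\mathbb F_2$-linear map with $O(b)$ input and output bits is computed by a planar network with $O(b^2)$ nodes, as follows. Draw a horizontal wire for each input, entering on the left and ending at a free end. Draw a vertical wire for each output, starting at a pin of value $0$ and leaving at the bottom. For each nonzero matrix entry, join a copy node on the horizontal wire to a parity node on the vertical wire, just before the two wires cross.

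Replace each crossing by the standard crossover~\cite{McC81}. It copies the incoming bits $x$ and $y$, computes and copies $x+y$, and outputs $x+(x+y)$ and $y+(x+y)$. Its six nodes form a $2\times3$ grid with the four wires at the corners. In the resulting \emph{module}, each input extends to a satisfying assignment, and each satisfying assignment has the correct output. The inputs and the outputs can appear in any desired orders.

\emph{The network.} Put a module at each tree vertex. Each tree edge carries $2b$ wires, which are read as a pair $(s,r)\in\mathbb F^2$.
\begin{itemize}
\item The root sends $(0,r')$ to both children, where $r'$ is an input coming from free ends.
\item A tree vertex that is not a station sends the pair it receives to both children.
\item A station $u_\alpha$ that receives $(s,r)$ computes $s':=r+\alpha s$. If it is a leaf, $b$ pins require that $s'=a_{u_\alpha}$. Otherwise it sends $(s',r')$ to both children, where $r'$ again comes from free ends.
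\end{itemize}
This network $\cN_a$ is planar, and it is satisfiable when $\sigma=0$. Give the nodes of each module at depth $i$ the multiplicity $M2^{bL-i}$. Then $G(\cN_a)$ has $n=O(b^3L\cdot M2^{bL})$ vertices.

\emph{Distance.} Let $\sigma=1$ and fix any assignment. A module is \emph{broken} if one of its nodes is violated. The \emph{claimed value} of the root is $0$. The claimed value of a station $u_\alpha$ is $r+\alpha s$, where $(s,r)$ is read from its incoming wires. A station is \emph{wrong} if its claimed value differs from its true value. Thus the root is wrong, and every wrong leaf is broken.

Let $u$ be a wrong station that is not a leaf, with claimed value $s'\ne s_u$. Consider the stations $u_\alpha$ for which no module on the path from $u$ to the parent of $u_\alpha$ is broken. They all receive the same pair $(s',r')$. The equation $r'+\alpha s'=r_u+\alpha s_u$ holds for at most one $\alpha$, so all but at most one of them are wrong.

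By induction on the level, a uniformly random root-to-leaf path meets a broken module with probability at least $(1-1/L)^L\ge1/4$. It meets a given module at depth $i$ with probability $2^{-i}$. Hence the violated nodes have total multiplicity at least $M2^{bL}/4$. By Lemma~\ref{lem:encode}(a), the distance of $G(\cN_a)$ from induced-$H$-freeness is at least $\eps_bn$, where $\eps_b:=c_0/(b^32^b)$ for an absolute constant $c_0>0$.

Given a small $\eps$, take the largest $b$ with $\eps_b>\eps$. Then (i)--(iii) hold, so every tester makes at least $2^L$ queries, where $L=\Omega(1/(\eps\log^3(1/\eps)))$. Increasing $M$ gives arbitrarily large inputs.
\end{proof}

\subsection{Graphs with no subdivision of $K_5$}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
There are constants $k$ and $\gamma\in(0,1)$ such that, for infinitely many $N$, there are $N$ linear forms over $\mathbb F_2$ in at most $N/2$ variables with the following properties. Each form has at most $k$ variables, each variable occurs in at most $k$ forms, and any set of at most $\gamma N$ forms is linearly independent. Such forms are the columns of the parity-check matrix of a low-density code with linear distance~\cite{Gal63}.

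For $a\in\mathbb F_2^N$, build a network $\cN_a$ with $O(N)$ nodes. Represent each variable by a chain of copy nodes, and the $i$th form by a chain of parity nodes ending at a pin of value $a_i$. Give all nodes the multiplicity $M:=100N$, so that $n=O(N^2)$. An assignment that violates $m$ nodes yields values of the variables that satisfy all but $km$ of the equations.

Under the first distribution, $a$ is the vector of values of the forms at a uniform point. Under the second, $a$ is uniform. Then (i) holds, and (iii) holds for $q\le\gamma N$. A uniform $a$ is within Hamming distance $N/10$ of the value vector of some point with probability at most $2^{N/2}\cdot2^{0.47N}\cdot2^{-N}=o(1)$. Otherwise Lemma~\ref{lem:encode}(a) gives distance at least $MN/(80k)=\Omega(n)$. So (ii) holds for a constant $\eps$ and all large $N$, and every tester makes more than $\gamma N=\Omega(\sqrt n)$ queries.
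\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS08} N.~Alon and A.~Shapira. A characterization of the (natural) graph properties testable with one-sided error. \emph{SIAM J. Comput.} 37, 2008.

\bibitem{ADK06} A.~Atserias, A.~Dawar, and P.~G. Kolaitis. On preservation under homomorphisms and unions of conjunctive queries. \emph{J. ACM} 53, 2006.

\bibitem{AGLLR25} C.~Awofeso, P.~Greaves, O.~Lachish, A.~Levi, and F.~Reidl. A sufficient condition for characterizing the one-sided testable properties of families of graphs in the random neighbour oracle model. arXiv:2511.19027, 2025.

\bibitem{BKN16} J.~Babu, A.~Khoury, and I.~Newman. Every property of outerplanar graphs is testable. In \emph{APPROX/RANDOM}, 2016.

\bibitem{BOT02} A.~Bogdanov, K.~Obata, and L.~Trevisan. A lower bound for testing 3-colorability in bounded-degree graphs. In \emph{FOCS}, 2002.

\bibitem{CMOS11} A.~Czumaj, M.~Monemizadeh, K.~Onak, and C.~Sohler. Planar graphs: random walks and bipartiteness testing. In \emph{FOCS}, 2011.

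\bibitem{CSS09} A.~Czumaj, A.~Shapira, and C.~Sohler. Testing hereditary properties of nonexpanding bounded-degree graphs. \emph{SIAM J. Comput.} 38, 2009.

\bibitem{CS19} A.~Czumaj and C.~Sohler. A characterization of graph properties testable for general planar graphs with one-sided error (it's all about forbidden subgraphs). In \emph{FOCS}, 2019.

\bibitem{Die17} R.~Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{Din92} G.~Ding. Subgraphs and well-quasi-ordering. \emph{J. Graph Theory} 16, 1992.

\bibitem{DS20} Z.~Dvo\v r\'ak and J.-S. Sereni. On fractional fragility rates of graph classes. \emph{Electron. J. Combin.} 27, 2020.

\bibitem{EN22} L.~Esperet and S.~Norin. Testability and local certification of monotone properties in minor-closed classes. In \emph{ICALP}, 2022.

\bibitem{Gal63} R.~G. Gallager. \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem{GGR98} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.

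\bibitem{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. \emph{Algorithmica} 32, 2002.

\bibitem{HLMR26} J.~Hodor, H.~La, P.~Micek, and C.~Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. arXiv:2603.13097, 2026.

\bibitem{HKMPV25} S.~Humeau, M.~M. Kant\'e, D.~Mock, T.~Picavet, and A.~Vigny. Testing $H$-freeness on sparse graphs, the case of bounded expansion. arXiv:2511.10230, 2025.

\bibitem{KSS21} A.~Kumar, C.~Seshadhri, and A.~Stolman. Random walks and forbidden minors III: $\poly(d\eps^{-1})$-time partition oracles for minor-free graph classes. In \emph{FOCS}, 2021.

\bibitem{McC81} W.~F. McColl. Planar crossovers. \emph{IEEE Trans. Comput.} 30, 1981.

\bibitem{NS13} I.~Newman and C.~Sohler. Every property of hyperfinite graphs is testable. \emph{SIAM J. Comput.} 42, 2013.

\bibitem{PY26} P.~Peng and K.~Yu. Testing induced-subgraph freeness in outerplanar graphs under the random-neighbor oracle. arXiv:2609.39656, 2026.

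\bibitem{Sha79} A.~Shamir. How to share a secret. \emph{Commun. ACM} 22, 1979.

\end{thebibliography}

\end{document}
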